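\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\let\ol\overline
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\lw}[1]{{\textstyle \bigwedge}^{#1}}

\title[Finiteness theorems for Segre syzygies]{A short proof of the finiteness theorems for
syzygies of Segre embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

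\begin{abstract}
Snowden showed that the $p$-syzygies of all Segre embeddings, taken together, form a finitely
generated $\Delta$-module with a rational Hilbert series. We give short proofs of both results,
and of their versions for $\Delta$-schemes. Both follow from one observation: a certain class of
subspaces of a tensor algebra is closed under taking leading coefficients in the first tensor
factor. The proofs use no invariant theory, Gr\"obner bases, well-quasi-orders or formal
languages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tensoring lines embeds a product of complex projective spaces into a single one:
\begin{displaymath}
\P(V_1) \times \cdots \times \P(V_n) \to \P(V_1 \otimes \cdots \otimes V_n).
\end{displaymath}
No explicit description of the syzygies of this map, the Segre embedding, is known in general.
Snowden \cite{Snowden} discovered that, once $p$ is fixed, the $p$-syzygies for all $n$ and all
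$V_i$ are nevertheless governed by a finite amount of data. Our aim is to show that his two
theorems to this effect can be proved in much the same way as the Hilbert basis theorem. We first
recall the statements.

\subsection{The first theorem}

We work with finite dimensional complex vector spaces. (All the functors below commute with
directed unions, so this loses nothing.) The objects of the category $\Vect^{\Delta}$ are finite
families $(V_x)_{x \in L}$ of vector spaces. A morphism $(V_x)_{x \in L} \to (V'_y)_{y \in L'}$ is
given by a surjection $L' \to L$ and linear maps $V_x \to \bigotimes_{y \mapsto x} V'_y$. A
\emph{$\Delta$-module} is a functor $F$ from $\Vect^{\Delta}$ to vector spaces whose restriction
to $n$-tuples is, for each $n$, a sum of products of Schur functors:
\begin{equation}
\label{eq:decomp}
F(V_1, \ldots, V_n) \cong \bigoplus_{\lambda_1, \ldots, \lambda_n}
\big( \bS_{\lambda_1}(V_1) \otimes \cdots \otimes \bS_{\lambda_n}(V_n) \big)
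^{\oplus m(\lambda_1, \ldots, \lambda_n)}.
\end{equation}
It is \emph{finitely generated} if there are finitely many elements of its values which no proper
subfunctor contains.

Consider the following functors on $\Vect^{\Delta}$:
\begin{displaymath}
W=\bigotimes_{x \in L} V_x, \qquad P=\Sym(W), \qquad
R=\bigoplus_{i \ge 0} \, \bigotimes_{x \in L} \Sym^i(V_x).
\end{displaymath}
The graded ring $R$ is a quotient of $P$, and is the coordinate ring of the Segre variety. The
$\Delta$-module of \emph{$p$-syzygies} is $F_p=\Tor_p^P(R, \C)$.

\begin{Theorem}[Snowden]
\label{thmA}
For every $p$, finitely many syzygies generate $F_p$ as a $\Delta$-module.
\end{Theorem}

\subsection{The second theorem}

When the multiplicities in \eqref{eq:decomp} are finite, we collect them in a power series in
commuting variables $s_{\lambda}$, one for each partition:
\begin{displaymath}
f^*(F)=\sum_{n \ge 1} \, \sum_{\lambda_1, \ldots, \lambda_n}
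m(\lambda_1, \ldots, \lambda_n) \, s_{\lambda_1} \cdots s_{\lambda_n}.
\end{displaymath}
We call a power series \emph{rational} if it is a ratio of two polynomials, the denominator having
constant term 1. In particular, such a series involves only finitely many variables.

\begin{Theorem}[Snowden]
\label{thmB}
For every $p$, the power series $f_p^*=f^*(F_p)$ is rational.
\end{Theorem}

\subsection{Syzygies of $\Delta$-schemes}

More generally, let $R=P/I$, where $I$ is any subfunctor of $P$ whose values are proper
homogeneous ideals. Such an $R$ is the coordinate ring of a \emph{$\Delta$-scheme}; the secant and
tangent varieties of Segre varieties are examples. Define $F_p$ by the same formula, and write a
superscript $(d)$ for the part of degree $d$.

\begin{Theorem}[Snowden]
\label{thmC}
For every $\Delta$-scheme and all $p$ and $d$, the module $F_p^{(d)}$ is finitely generated and
$f^*(F_p^{(d)})$ is rational.
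\end{Theorem}

\subsection{Outline of proofs}

As in \cite{Snowden}, the Koszul complex reduces Theorem~\ref{thmC} to the study of submodules of
$T=W^{\otimes d}$, and Theorems~\ref{thmA} and~\ref{thmB} then follow from a known bound on the
degrees of Segre syzygies. The difficulty lies in the submodules of $T$.

Snowden treats them by passing through two intermediate categories to modules over rings of
invariants, and extracts their Hilbert series with Weyl's integration formula. Sam and Snowden
later gave two further proofs \cite{SS, SS2}. The one in \cite[\S 9]{SS} is the simplest we know
of, and the closest to ours; we take from it the idea of describing $\Delta$-modules by words in a
finite alphabet. It replaces the category of finite sets and surjections by an ordered version,
and passes to initial submodules. Finite generation then comes from a well-quasi-ordering theorem
of Higman's type. For rationality, the initial words are shown to form a special kind of regular
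language, and the theory of generating functions of such languages is applied. (The results of
\cite{SS} go beyond Theorems~\ref{thmA}--\ref{thmC}; for instance, they hold in every
characteristic.)

We also turn a submodule of $T$ into a space $M$ of linear combinations of words, but we never
pass to monomials. We look only at the first letter, and form the spaces $\partial_a M$ of leading
coefficients. Unlike the initial subspace, these keep all the symmetry of $M$. Moreover, each of
them either contains $M$ or is guaranteed closure under one more operation from a finite list
(Lemma~\ref{key}). It follows that neither finite generation nor rationality can have a maximal
counterexample. This lemma and two one-paragraph arguments (Theorems~\ref{noeth}
and~\ref{rational}) replace all of the steps just listed.

Besides Zorn's lemma, the Koszul resolution and the Mayer--Vietoris sequence, we quote only the
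textbook facts about Schur functors stated in \S \ref{ss:schur}. The proofs of
Theorems~\ref{thmA}--\ref{thmC} are complete at the end of \S \ref{ss:AB}.

\section{$\Delta$-modules}

In this section we prove that submodules of $T$ are finitely generated. The argument combines the
leading coefficients from the usual proof of Hilbert's basis theorem with Cohen's device
\cite{Cohen} of a maximal ideal among those that are not finitely generated. Removing the first
letter of a word is also the basic step in Nash-Williams' proof of Higman's lemma (see
\cite[\S 2]{SS}), and inductions on shift functors are familiar from the theory of FI-modules (see
\cite{GanLi}). The statements of Theorems~\ref{noeth} and~\ref{rational} are essentially in
\cite{SS}; our contribution is their proofs.

\subsection{Stable subspaces}

Fix a finite totally ordered set $\Sigma$ of \emph{letters}. Let $A=\bigoplus_{n \ge 0} A_n$ be
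the free associative algebra on $\Sigma$, so that the words of length $n$ form a basis of $A_n$.
The group $S_n$ acts on $A_n$ by permuting positions. For $n \ge 1$, let
$\delta \colon A_n \to A_{n+1}$ be the linear map which doubles the first letter of a word:
$\delta(aw)=aaw$.

\begin{definition}
Let $B \subset \Sigma$. A graded subspace $M=\bigoplus M_n$ of $A$ is \emph{$B$-stable} if it is
closed under permutations of positions, under $\delta$, and under left multiplication by each
letter of $B$. It is \emph{finitely generated}, as a $B$-stable subspace, if it is the smallest
$B$-stable subspace containing some finite set.
\end{definition}

Only $B=\emptyset$ occurs in the application; the other sets are needed for the induction. An
element $f \in A$ without constant term can be written uniquely as $f=\sum_{c \in \Sigma} c f_c$
with $f_c \in A$. If $f \ne 0$, its \emph{leading letter} is the largest $c$ with $f_c \ne 0$. For
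a graded subspace $M$ and a letter $a$, define graded subspaces
\begin{displaymath}
M^{\le a}=M \cap \sum_{c \le a} cA, \qquad \partial_a M=\{ f_a : f \in M^{\le a} \}.
\end{displaymath}

\begin{lemma}
\label{key}
If $M$ is $B$-stable then $\partial_a M$ is $(B \cup \{a\})$-stable. If also $a \in B$ then
$M \subset \partial_a M$.
\end{lemma}

\begin{proof}
Let $f=\sum_{c \le a} c f_c$ belong to $M_{n+1}$. Being closed under $\delta$ and permutations,
$M$ is closed under doubling the letter in any fixed position. Permuting the last $n$ positions of
$f$ applies that permutation to every $f_c$, and (if $n \ge 1$) doubling the second position
applies $\delta$ to every $f_c$. So $\partial_a M$ is closed under permutations and $\delta$.
Since $\delta f=\sum_{c \le a} c(c f_c)$ lies in $M$, we have $a f_a \in \partial_a M$. For
$b \in B$, exchanging the first two positions of $bf$ gives the element
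$\sum_{c \le a} c(b f_c)$ of $M$, so $b f_a \in \partial_a M$. Finally, if $a \in B$ and $g \in M$
then $ag \in M^{\le a}$, so $g \in \partial_a M$.
\end{proof}

For a $B$-stable subspace $M$, put
\begin{displaymath}
C=C(B, M)=\{ a \in B : \partial_a M=M \}.
\end{displaymath}
The lemma gives the following dichotomy.
\begin{itemize}
\item[($*$)] If $a \notin C$ then $\partial_a M$ is $(B \cup \{a\})$-stable, and either
$B \cup \{a\}$ is strictly larger than $B$, or else $a \in B$ and $\partial_a M$ is strictly larger
than $M$.
\end{itemize}

\begin{theorem}
\label{noeth}
For every $B$, every $B$-stable subspace is finitely generated.
\end{theorem}

\begin{proof}
Suppose not, and take a maximal $B$ for which there is a counterexample. The union of a non-empty
chain of counterexamples is a counterexample, because a finite generating set for the union would
lie in one member of the chain. By Zorn's lemma there is a maximal counterexample $M$. By ($*$),
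for each $a \notin C$ the $(B \cup \{a\})$-stable subspace $\partial_a M$ has a finite set of
generators. Lift each of them to $M^{\le a}$, and let $N \subset M$ be the $B$-stable subspace
generated by $M_0$ and all of these lifts. As $\partial_a N$ is $(B \cup \{a\})$-stable, we have
$\partial_a N=\partial_a M$ for $a \notin C$.

Since $N$ is finitely generated, $N \ne M$. Choose $f \in M_n \setminus N$, first with $n$ minimal
(so $n \ge 1$), and then with its leading letter $a$ minimal. If $a \notin C$ then
$f_a \in \partial_a M=\partial_a N$. If $a \in C$ then
$f_a \in M_{n-1}=N_{n-1} \subset \partial_a N$. In both cases there is $g \in N^{\le a} \cap A_n$
with $g_a=f_a$. Now $f-g$ lies in $M_n \setminus N$ and has a smaller leading letter than $f$, a
contradiction.
\end{proof}

In particular, ascending chains of $B$-stable subspaces stabilize, and so any non-empty collection
of them has a maximal member.

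\subsection{The $\Delta$-module $T$}
\label{ss:schur}

Fix $d \ge 0$. Put $[d]=\{1, \ldots, d\}$, $E=\C^d$ and $T=W^{\otimes d}$. We use two standard
consequences of Schur--Weyl duality (see \cite[\S 6.1 and \S 15.3]{FH}).
\begin{itemize}
\item[(S1)] On $n$-tuples, $T=V_1^{\otimes d} \otimes \cdots \otimes V_n^{\otimes d}$ is a finite
direct sum of the simple functors $\bS_{\lambda_1}(V_1) \otimes \cdots \otimes
\bS_{\lambda_n}(V_n)$, where each $\lambda_i$ is a partition of $d$. The same is therefore true of
every subquotient of $T$.
\item[(S2)] As $\lambda$ runs over the partitions of $d$, the representations $\bS_{\lambda}(E)$ of
$\GL(E)$ have linearly independent characters, and each contains the weight $(1, \ldots, 1)$.
\end{itemize}
Hence a subquotient of $T$ which vanishes on all the tuples $(E, \ldots, E)$ is zero.

On the $n$-tuple $(E, \ldots, E)$, the space $W$ has a basis indexed by row vectors in $[d]^n$. So
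$T$ has a basis indexed by $d \times n$ matrices with entries in $[d]$. Read by columns, such a
matrix is a word of length $n$ in the alphabet $\Sigma=[d]^d$, which we order arbitrarily. Thus
$T(E, \ldots, E)=A_n$, and a $\Delta$-submodule $F \subset T$ gives a graded subspace
$\ol{F} \subset A$ with $\ol{F}_n=F(E, \ldots, E)$.

Permuting the members of the tuple permutes the columns. The morphism from the $n$-tuple to the
$(n+1)$-tuple which is $e_i \mapsto e_i \otimes e_i$ on the first copy of $E$, and the identity on
the others, repeats the first column; that is, it acts by $\delta$. Therefore $\ol{F}$ is
$\emptyset$-stable.

\begin{corollary}
\label{fg}
Every subquotient of $T$ is a finitely generated $\Delta$-module.
\end{corollary}

\begin{proof}
It is enough to treat a submodule $F$. Take a finite generating set for the $\emptyset$-stable
subspace $\ol{F}$, and let $G \subset F$ be the $\Delta$-submodule it generates. Then $\ol{G}$ is
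$\emptyset$-stable and contains this set, so $\ol{G}=\ol{F}$. Thus $F/G$ vanishes on all tuples
$(E, \ldots, E)$, and is zero.
\end{proof}

\section{Hilbert series}

We now obtain rationality from a second application of ($*$). For subspaces spanned by words, the
recursion \eqref{eq:rec} below is the classical one for left quotients of a language, which
La~Scala \cite{LaScala} uses to compute Hilbert series of monomial right ideals. An inductive
proof of a related rationality theorem appears in \cite{Nagel}.

\subsection{Hilbert series of stable subspaces}

Attach a variable $x_a$ to each letter $a$. The variables commute, and different letters may share
a variable. The \emph{content} of a word $a_1 \cdots a_n$ is the monomial
$x_{a_1} \cdots x_{a_n}$. We call a subspace $M \subset A$ \emph{homogeneous} if it is graded by
content. Its \emph{Hilbert series} $H_M$ is then the power series in which the coefficient of a
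monomial is the dimension of the part of $M$ with that content.

If $M$ is homogeneous then so are the subspaces $M^{\le a}$, and they filter
$\bigoplus_{n \ge 1} M_n$. The map $f \mapsto f_a$ identifies the quotient of $M^{\le a}$ by the
preceding step of the filtration with $\partial_a M$, and it divides contents by $x_a$. Hence
$\partial_a M$ is homogeneous, and
\begin{equation}
\label{eq:rec}
H_M=\dim M_0+\sum_{a \in \Sigma} x_a H_{\partial_a M}.
\end{equation}

\begin{theorem}
\label{rational}
For every $B$, the Hilbert series of a homogeneous $B$-stable subspace is rational.
\end{theorem}

\begin{proof}
Suppose not. Take a maximal $B$ for which there is a counterexample and then, by
Theorem~\ref{noeth}, a maximal counterexample $M$. Moving the terms with $a \in C$ to the left
side of \eqref{eq:rec} gives
\begin{displaymath}
\bigg( 1-\sum_{a \in C} x_a \bigg) H_M=\dim M_0+\sum_{a \notin C} x_a H_{\partial_a M}.
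\end{displaymath}
By ($*$), every series on the right is rational. So $H_M$ is rational, a contradiction.
\end{proof}

\subsection{Hilbert series of $\Delta$-modules}

\begin{corollary}
\label{rat}
If $F$ is a subquotient of $T$ then $f^*(F)$ is rational.
\end{corollary}

\begin{proof}
By (S1), $f^*$ is additive in short exact sequences, so we may assume $F \subset T$. A letter
$a \in [d]^d$ indexes a basis vector of $E^{\otimes d}$; let $\mu(a)$ be its weight under the
diagonal torus of $\GL(E)$. Take one variable $y_{\mu}$ for each weight $\mu$ of $E^{\otimes d}$,
and put $x_a=y_{\mu(a)}$. As a representation of $\GL(E)^n$, the space $\ol{F}_n$ is the sum of its
weight spaces, and vectors of weight $(\mu_1, \ldots, \mu_n)$ have content
$y_{\mu_1} \cdots y_{\mu_n}$. Thus $\ol{F}$ is homogeneous, and $H_{\ol{F}}$ is rational by
Theorem~\ref{rational}.

Record the character of $\bS_{\lambda}(E)$ as the linear form
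$\ell_{\lambda}=\sum_{\mu} (\dim \bS_{\lambda}(E)_{\mu}) \, y_{\mu}$. By \eqref{eq:decomp},
\begin{displaymath}
H_{\ol{F}}-\dim \ol{F}_0=\sum_{n \ge 1} \, \sum_{\lambda_1, \ldots, \lambda_n}
m(\lambda_1, \ldots, \lambda_n) \, \ell_{\lambda_1} \cdots \ell_{\lambda_n}.
\end{displaymath}
The $\ell_{\lambda}$ are linearly independent by (S2), so we can substitute linear forms in the
$s_{\lambda}$ for the $y_{\mu}$ in such a way that each $\ell_{\lambda}$ becomes $s_{\lambda}$.
This substitution turns the series above into $f^*(F)$. It does not change the constant term of a
denominator, and so preserves rationality.
\end{proof}

\section{Syzygies of $\Delta$-schemes}
\label{s:syz}

The passage from $T$ to syzygies is the one used in \cite[\S 4]{Snowden}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
The Koszul resolution $P \otimes \lw{\bullet}W$ of $\C$ is natural in $W$. So, as a functor on
$\Vect^{\Delta}$, the module $F_p^{(d)}$ is the $p$th homology of the complex with terms
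$K_j=R^{(d-j)} \otimes \lw{j}W$, for $0 \le j \le d$, and differential
\begin{displaymath}
r \otimes w_1 \wedge \cdots \wedge w_j \mapsto \sum_{i=1}^j (-1)^{i-1} \,
r w_i \otimes w_1 \wedge \cdots \wedge \widehat{w_i} \wedge \cdots \wedge w_j.
\end{displaymath}
Each $K_j$ is naturally a quotient of $W^{\otimes (d-j)} \otimes W^{\otimes j}=T$. Hence
$F_p^{(d)}$ is a subquotient of $T$, and Corollaries~\ref{fg} and~\ref{rat} apply.
\end{proof}

\section{Application to Segre varieties}

From here on, $R$ is the coordinate ring of the Segre variety.

\subsection{Theorems A and B}
\label{ss:AB}

These follow from Theorem~\ref{thmC} once we know that $F_p$ is the sum of finitely many of the
$F_p^{(d)}$. This fact is well known, and is derived in \cite{Snowden} from a quadratic Gr\"obner
basis. For completeness we prove it directly, using the known relation between Segre syzygies and
chessboard complexes (see \cite[\S 2.3]{Raicu} and the references there) and a lemma due to
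Meshulam (see \cite[Thm.~3.1]{Kahle}). For a finite simple graph $\Gamma$, let $\rH_i(\Gamma)$
denote the reduced homology, over $\C$, of the simplicial complex whose faces are the cliques of
$\Gamma$.

\begin{lemma}[Meshulam]
\label{clique}
If $\Gamma$ is non-empty and every set of at most $2p$ vertices has a common neighbor, then
$\rH_{p-1}(\Gamma)=0$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being clear. Fix a vertex $v$, and delete one at a time
the other vertices that are not adjacent to $v$. The final clique complex is a cone, so it
suffices to show that $\rH_{p-1}(\Gamma'-u) \to \rH_{p-1}(\Gamma')$ is surjective whenever $u$ is
deleted from the current graph $\Gamma'$. By Mayer--Vietoris, the cokernel embeds in
$\rH_{p-2}(\Lambda)$, where $\Lambda$ is the graph induced on the neighbors of $u$ in $\Gamma'$.
Any set of at most $2p-2$ vertices of $\Lambda$, together with $u$ and $v$, has a common neighbor
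in $\Gamma$. This neighbor is adjacent to $v$, so it has not been deleted, and it is adjacent to
$u$, so it lies in $\Lambda$. In particular $\Lambda$ is non-empty, and $\rH_{p-2}(\Lambda)=0$ by
induction.
\end{proof}

\begin{proposition}
\label{degree}
We have $F_p^{(d)}=0$ for $d>2p$.
\end{proposition}

\begin{proof}
On the empty family $R=P$, and the claim is clear. Let $n \ge 1$. By (S1) and (S2), it suffices to
show that $F_p^{(d)}(E, \ldots, E)$ has no non-zero vector of weight $(1, \ldots, 1)$ in all $n$
factors. Let $\Gamma$ be the graph on $[d]^n$ in which two vertices are adjacent if they differ in
every coordinate, and let $w_v$, for $v \in [d]^n$, be the standard basis of $W=E^{\otimes n}$. The
space $K_j$ has a basis of vectors $r \otimes w_{v_1} \wedge \cdots \wedge w_{v_j}$, with $r$ a
tensor product of $n$ monomials of degree $d-j$. Such a vector has the weight in question exactly
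when $\{v_1, \ldots, v_j\}$ is a clique and, for each $i$, the $i$th monomial is the product of the
$e_k$ for which $k$ is not the $i$th coordinate of any of $v_1, \ldots, v_j$. So in this weight
$K_j$ has one basis vector for each clique with $j$ vertices, and the Koszul differential is the
simplicial boundary. The $p$th homology is therefore $\rH_{p-1}(\Gamma)$. Any set of fewer than $d$
vertices has a common neighbor, found by choosing an unused value in each coordinate. Now apply
Lemma~\ref{clique}.
\end{proof}

Thus $F_p=\bigoplus_{d \le 2p} F_p^{(d)}$, and Theorems~\ref{thmA} and~\ref{thmB} are proved.

\subsection{Computational aspects}

Snowden remarks that $f_p^*$, and generators for $F_p$, can in principle be computed. This is not
needed for the theorems, but it too can be recovered from our argument, despite the use of Zorn's
lemma.

Define the \emph{estimates} of a homogeneous $B$-stable subspace $M$ recursively. The series 0 is
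an estimate, and so is
\begin{displaymath}
\frac{\dim M_0+\sum_{a \notin D} x_a h_a}{1-\sum_{a \in D} x_a}
\end{displaymath}
whenever $D \subset B$ and each $h_a$ is an estimate of the $(B \cup \{a\})$-stable subspace
$\partial_a M$. By \eqref{eq:rec} and the inclusions $M \subset \partial_a M$ for $a \in D$, every
estimate is at most $H_M$, coefficient by coefficient. The proof of Theorem~\ref{rational} shows
that $H_M$ is itself an estimate. Each estimate depends on only finitely many of the $M_n$, so if
we can compute the $M_n$ then we can list the estimates.

We may assume $1 \le p<d \le 2p$, since $F_0=\C$ and the Segre ideal contains no linear forms. Let
$Z^j$ and $Y^j$ be the subspaces of $A$ attached to the preimages in $T$ of the cycles and of the
boundaries in $K_j$. For $1 \le j \le d$ there is an exact sequence
\begin{displaymath}
0 \to A/Z^j \to \bigoplus_{n \ge 0} K_{j-1}(E, \ldots, E) \to A/Y^{j-1} \to 0.
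\end{displaymath}
The character of $K_j(E, \ldots, E)$ is
$\frac{1}{j!} \sum_{\sigma \in S_j} \sgn(\sigma) \prod_{i=1}^n \chi_{\sigma}(t_i)$, where
$\chi_{\sigma}(t)$ is the trace of $(\sigma, t)$ on $\Sym^{d-j}(E) \otimes E^{\otimes j}$. The
Hilbert series of the middle term is therefore an explicit linear combination of geometric series,
and so $H_{Z^j}+H_{Y^{j-1}}$ is a known rational function. List pairs of estimates of $Z^j$ and
$Y^{j-1}$ until a pair has this sum; both are then exact. Taking $j=p$ and $j=p+1$ gives
$H_{Z^p}-H_{Y^p}$, and hence $f^*(F_p^{(d)})$ by the substitution in Corollary~\ref{rat}.

To find generators, consider for each $r$ the $\emptyset$-stable subspace generated by the
elements of $Z^p$ of length at most $r$. It is spanned by weight vectors, and so is homogeneous.
List the estimates of all these subspaces until one equals $H_{Z^p}$; this must happen, by
Theorem~\ref{noeth}. For that $r$ the subspace is all of $Z^p$, and so $F_p^{(d)}$ is generated by
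its values on the tuples $(E, \ldots, E)$ with at most $r$ members.

\section{Questions and problems}

\noindent (\textbf{1}) Our argument gives no explicit bound on the number of projective spaces
needed to see all the generators of $F_p$. How does this number grow with $p$?

\medskip
\noindent (\textbf{2}) The proof of Theorem~\ref{rational} writes the denominator of $f_p^*$ as a
product of factors $1-\ell$, where each linear form $\ell$ comes from a set of letters $C$. Which
of these factors survive cancellation?

\end{document}
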